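\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\eps}{\varepsilon}

\title{\bf Minimal triangulations of sphere bundles over spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule\medskip
\noindent{\bf Abstract}\medskip

{\small Let $\mu(M)$ be the least number of vertices in a triangulation of a closed manifold $M$. Bagchi and Datta determined $\mu$ for the sphere bundles over the circle. For $2\le i\le j$ and $d=i+j$, the known general bounds were $2d+4-i\le\mu(S^i\times S^j)\le 2d+4$, due to Brehm and K\"uhnel and to Klee and Novik. We prove the following. $(a)$~If $\binom di$ is odd then $\mu(S^i\times S^j)=2d+4$. $(b)$~Always $\mu(S^i\times S^j)\ge 2d-6\log_2 d$. More precisely, an $n$-vertex triangulation of $S^i\times S^j$ yields a map $S^i\times S^j\to S^{n-d-4}$ which is odd in each variable. $(c)$~For $d\ge4$, let $S^{2,d-2}(\eps)$ be the trivial ($\eps=0$) or the twisted ($\eps=1$) $S^{d-2}$-bundle over $S^2$. If $\eps\not\equiv\binom d2$ (mod 2), it needs exactly $2d+4$ vertices. Otherwise it needs exactly $2d+2$ vertices for odd $d$ and exactly $2d+3$ for even $d$. $(d)$~A closed $d$-manifold with $d>2^h$ which is not a $\ZZ_2$-homology sphere needs at least $d+3+2^h$ vertices. This is sharp for $d=2^h+1\ge5$. These results answer two questions of Lutz and confirm his conjectured values of $\mu$ for $\CP^2\#\pm\CP^2$ and $SU(3)/SO(3)$. The lower bounds come from placing the deleted join of a triangulation, up to homotopy, in $S^{n-2}$. The exact value of $\mu(S^i\times S^j)$ remains open in general when $i\ge3$ and $\binom di$ is even.}
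\medskip\hrule

\section{Preliminaries}

Simplicial complexes are finite. A {\em triangulated manifold} is a complex whose carrier is a closed connected topological manifold; it need not be combinatorial. We use the same letter for a complex and its carrier. Cohomology has coefficients in $\ZZ_2$. We write $w_l$ and $\bar w_l$ for the Stiefel--Whitney classes and their duals, and $\langle x\rangle$ for the value of a top-dimensional class on the fundamental class.

The minimum number of vertices in a triangulation of $M$ is denoted by $\mu(M)$. For $1\le i\le j$ and $d=i+j$, one has
\begin{equation}\label{known}
2d+4-i\ \le\ \mu(S^i\times S^j)\ \le\ 2d+4 .
\end{equation}
The lower bound was proved by Brehm and K\"uhnel \cite{bk} for combinatorial triangulations, and the upper bound by Klee and Novik \cite{kn}. The case $i=1$, together with the twisted bundle, was settled by Bagchi and Datta \cite{bd}; see also Chestnut, Sapir and Swartz \cite{css}. For $i\ge 2$, the only exact values we know of in the literature are those for $S^2\times S^2$, $S^2\times S^3$ and $S^3\times S^3$, namely $11$, $12$ and $13$ (cf.\ \cite{lu}).

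Joins are written by juxtaposition. Thus $12Z$ is the join of the edge $\{1,2\}$ with the complex $Z$. A {\em ridge} is a face of codimension one. In Section 3, balls are combinatorial balls. Two $m$-balls which meet in an $(m-1)$-ball lying in both boundaries have a ball as their union \cite{rs}. So a ball remains a ball under each of the following moves:
\begin{enumerate}
\item[(M1)] adding the cone, with a new apex, over a ball made of boundary ridges;
\item[(M2)] adding a facet $\sigma$ which contains a new edge $xy$, where $\sigma\setminus\{x\}$ and $\sigma\setminus\{y\}$ are boundary ridges.
\end{enumerate}

\begin{defn}
A continuous map $f\colon S^i\times S^j\to S^{N-1}$ is {\em biskew} if $f(-y,z)=f(y,-z)=-f(y,z)$ for all $y,z$. The least $N$ for which such a map exists is denoted by $N(i,j)$.
\end{defn}

We have $j+1\le N(i,j)\le i+j+1$ for $i\le j$, by the Borsuk--Ulam theorem and multiplication of polynomials. Let $\varphi(i)$ be the number of integers $l\in[1,i]$ with $l\equiv0,1,2,4$ (mod 8). Adams' theorem on vector fields (\cite{ad}, cf.\ \cite[Chapter 12]{sh}) gives
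\begin{equation}\label{adams}
N(i,j)=j+1\quad\Longrightarrow\quad 2^{\varphi(i)}\mbox{ divides }j+1 .
\end{equation}
We also need a theorem of Davis \cite[Theorem 1.4]{da}, which builds on work of Astey. We use it in the form given in \cite[Section 2]{di}.

\begin{theo}[Davis]\label{davis}
Let $a\le b<m\le a+b$ and $e=a+b-m$. If there is a biskew map $S^{2a}\times S^{2b}\to S^{2m-1}$, then the vector $v=\big((-1)^k\binom m{a-k}\big)_{0\le k\le e}$ is an integral combination of the following vectors $r_0,\dots,r_e$. First, $r_0=(2,0,\dots,0)$. For $1\le l<e+1-\lfloor\frac{e+1}3\rfloor$ and $c=\lfloor\frac{l-1}2\rfloor$, the $k$-th entry of $r_l$ is $2^{\lfloor l/2\rfloor+1}\binom{c+k-l}{c}$ if $k\ge l$, and $0$ otherwise. Each remaining $r_l$ is $2^{e+1-l}$ times the $l$-th unit vector.
\end{theo}

\begin{lemma}\label{log}
For $1\le i\le j$ and $d=i+j$, we have $N(i,j)\ge d-3-6\lfloor\log_2d\rfloor$.
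\end{lemma}

\begin{proof}
Put $s=\lfloor\log_2d\rfloor$. Since $N(i,j)\ge j+1$, we may assume $i>6s+4$. Take $a=\lfloor i/2\rfloor$, $b=\lfloor j/2\rfloor$ and $m=a+b-3s-1$, so that $m>b$ and $e=3s+1$. Consider the $s$-th difference
$$\Phi(x)=\sum_{h=0}^s(-1)^h\tbinom sh\,x_{s+1+h}.$$
For $l\le2s$ and $k\ge s+1$, the $k$-th entry of $r_l$ is a polynomial in $k$ of degree less than $s$. So $\Phi(r_l)=0$. The vector $r_{2s+1}$ is divisible by $2^{s+1}$. For $l\ge 2s+2$, $r_l$ vanishes in all coordinates used by $\Phi$. On the other hand, $\Phi(v)=\pm\binom{m+s}{a-s-1}$. This is not divisible by $2^{s+1}$, because $m+s<2^{s+1}$. Hence Theorem \ref{davis} gives $N(i,j)\ge2m+1\ge d-3-6s$.
\end{proof}

\section{Deleted joins}

Let $X$ be a triangulated $d$-manifold with vertex set $V$, $\#V=n$. Let $C$ be the complement of the diagonal in $X\times X$. The {\em deleted join} $J$ is the double mapping cylinder of the two projections $X\leftarrow C\to X$. Interchanging the two factors gives free involutions on $C$ and $J$. A bar denotes the quotient by a free involution, and $t\in H^1$ is the class of the resulting double cover.

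The usual simplicial model of $J$ lies in $S^{n-1}$. One dimension can be saved, and this is needed for sharp bounds.

\begin{lemma}\label{model}
$J$ is equivariantly homotopy equivalent to a subpolyhedron $\Lambda$ of $S^{n-2}$ with the antipodal involution.
\end{lemma}

\begin{proof}
Realize $X$ in the standard simplex of $\RR^V$, and take
$$S^{n-2}=\Big\{f\in\RR^V:\ \sum_vf(v)=0,\ \sum_v|f(v)|=2\Big\}.$$
The positive and negative parts $f^+,f^-$ of $f$ are points of that simplex with disjoint supports. Put $\Lambda^\pm=\{f:f^\pm\in X\}$, $\Lambda=\Lambda^+\cup\Lambda^-$ and $D=\Lambda^+\cap\Lambda^-$.

The fibre of the map $\Lambda^\pm\to X$, $f\mapsto f^\pm$, over $x$ is the non-empty simplex spanned by the vertices outside the support of $x$. A map of compact polyhedra with contractible fibres of this kind is a homotopy equivalence.

The map $D\to C$, $f\mapsto(f^+,f^-)$, has the equivariant left inverse $(x,x')\mapsto f=2(x-x')/\|x-x'\|_1$. Along the segment from $(x,x')$ to $(f^+,f^-)$ the supports do not grow, and the difference of the two points remains a positive multiple of $x-x'$. So $D$ is an equivariant deformation retract of $C$.

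Finally, $\Lambda$ is equivalent to the double mapping cylinder of $\Lambda^+\leftarrow D\to\Lambda^-$, and the maps above identify this with $J$ up to equivariant homotopy.
\end{proof}

Suppose now that $X$ is not a $\ZZ_2$-homology sphere. Let $i>0$ be least with $H^i(X)\ne0$, and let $j=d-i\ge i$. Choose $\alpha\in H^i(X)$ and $\beta\in H^j(X)$ with $\langle\alpha\beta\rangle=1$, and put
\begin{equation}\label{el}
\eps=\langle w_i\beta\rangle,\qquad\lambda=\langle\bar w_j\alpha\rangle .
\end{equation}

\begin{lemma}\label{theta}
There are a class $\theta\in H^{2j+1}(\bar J)$ and a linear functional $z$ on $H^{d+j+1}(\bar J)$ such that $z(t^i\theta)=1$, $z(t^{d+j+1})=\lambda$, and
$$\Sq\,\theta=\big((1+t)^{j+1}+\eps t^i\big)\theta\quad\mbox{in degrees}\le d+j+1.$$
\end{lemma}

\begin{proof}
We use the description of $\mathcal H=H^*_{\ZZ_2}(X\times X)$ due to Steenrod and Haefliger \cite{ha}. A class in $\mathcal H$ is determined by its non-equivariant image $\rho\in H^*(X\times X)$ together with its restriction $\delta\in H^*(X)[t]$ to the diagonal. The external square $P\beta$ has $\rho=\beta\otimes\beta$ and $\delta=\sum_l\Sq^l\beta\,t^{j-l}$. The transfer of $x\otimes y$ has $\rho=x\otimes y+y\otimes x$ and $\delta=0$. The kernel of $\mathcal H\to H^*(\bar C)$ is the image of the Gysin map $\Delta_!\colon H^*(X)[t]\to\mathcal H$, and $\delta\Delta_!(x)=x\sum_lw_lt^{d-l}$.

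Let $\omega$ be the top class of $X$. For $\gamma\in H^j(X)$, let $\tau(\gamma)$ be the transfer of $\gamma\otimes\omega$. Then $\rho\Delta_!(\gamma)=\gamma\otimes\omega+\omega\otimes\gamma=\rho\tau(\gamma)$. Since $H^l(X)=0$ for $0<l<i$ and for $j<l<d$, Wu's formula gives $\Sq\,\beta=\beta+\eps\omega$. Comparing $\rho$ and $\delta$ on both sides, and using $\bar w_d=0$, we get
$$\Delta_!(\beta)=t^iP\beta+\tau(\beta),\qquad
\Delta_!\Big(\sum_{l\le j}\bar w_lt^{j-l}\Big)=t^{d+j}+\tau(\bar w_j).$$
If $\eps=1$ then $\Sq^i$ is indecomposable, so $i$ is a power of $2$. In either case, the class $\Sq\,P\beta+(1+t)^jP\beta+\eps\tau(\beta)$ has $\rho=\eps\,\omega\otimes\omega$ and $\delta=\eps\,\omega\,t^{d}(1+t)^{j-i}$. Thus it vanishes in degrees below $2d$. So, in $H^*(\bar C)$ and in degrees at most $d+j$,
$$t^iP\beta=\tau(\beta),\qquad t^{d+j}=\tau(\bar w_j),\qquad \Sq\,P\beta=\big((1+t)^j+\eps t^i\big)P\beta .$$
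The map $\tau\colon H^j(X)\to H^{d+j}(\bar C)$ is injective. Indeed, if $\tau(\gamma)=\Delta_!(x)$, then $\delta$ shows $x=0$, and $\rho$ then shows $\gamma=0$. Hence there is a functional $z_0$ on $H^{d+j}(\bar C)$ with $z_0\tau(\gamma)=\langle\alpha\gamma\rangle$.

The middle level $\bar C$ of $\bar J$ has a neighbourhood which is a line bundle of class $t$, and its complement deformation retracts to $X$. So there is an exact sequence
$$H^p(X)\to H^p(\bar C)\stackrel{\iota}{\to}H^{p+1}(\bar J)\to H^{p+1}(X),$$
where $\iota$ is $\ZZ_2[t]$-linear, $\iota(1)=t$ and $\Sq\,\iota(x)=(1+t)\,\iota(\Sq\,x)$. For $p=d+j$, $\iota$ is an isomorphism. Take $\theta=\iota(P\beta)$ and $z=z_0\iota^{-1}$.
\end{proof}

\section{Some constructions}

\begin{defn}
A {\em ring of width $c\ge2$} is a pure complex whose facets have $c$ vertices and are cyclically ordered so that: consecutive facets share a ridge; each vertex lies in at least two facets; and the facets containing a given vertex or edge form a proper arc of the cycle.
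\end{defn}

It follows that the facets containing any non-empty face form a proper arc, and that no ridge lies in three facets. By (M1), a run of consecutive facets is a ball whenever each vertex occupies an interval of that run.

\begin{lemma}\label{handle}
Let $d\ge4$. Let $W$ be the union of two $(d+1)$-balls which meet in a ring $K$ of width $d+1$ lying in both boundaries. Then $\partial W$ triangulates $S^{2,d-2}(\eps)$, where $\eps=1$ if and only if $w_2(W)\ne0$.
\end{lemma}

\begin{proof}
The link in $K$ of a face is a ball, unless the face is a facet or a ridge shared by two consecutive facets. So $K$ is a combinatorial manifold which collapses to the circle dual to these interior faces. Thus $K$ is a regular neighbourhood of a circle in each of the two boundary $d$-spheres. Circles are unknotted there, so $W$ consists of a $0$-handle and a $2$-handle \cite{rs}. There are two framings for the $2$-handle. They give the two linear $(d-1)$-disc bundles over $S^2$, which are distinguished by $w_2$.
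\end{proof}

\begin{defn}
A {\em good triple of width $c$} is a triple $(K,G,H)$ of complexes on one vertex set with the following properties. $K$ is a ring of width $c$; $G$ is a $(c-1)$-ball or a combinatorial $(c-1)$-sphere containing $K$; $H$ is a $c$-ball with $K\subseteq\partial H$; and $G\cap H=K$. Moreover, $K$ has a vertex $w$ such that the first and last facets containing $w$ meet only in $w$.
\end{defn}

\begin{lemma}\label{step}
A good triple of width $c$ on $m$ vertices gives a good triple of width $c+2$ on $m+4$ vertices.
\end{lemma}

\begin{proof}
Let $Z_1$ be the run of facets of $K$ containing $w$. It goes from $wB$ to $wA$, say, where $A\cap B=\emptyset$. Let $Z_2$ be the run of the other facets. Its first facet contains $A$ and its last contains $B$. As $A\cap B=\emptyset$, each vertex other than $w$ occupies an interval of $Z_1$, and an interval of the run $wA,Z_2,wB$. So $Z_1$, $Z_2$ and $Z_2\cup wB$ are balls. With new vertices $1,2,3,4$, put
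\begin{align*}
K'&=13Z_1\cup34wA\cup234A\cup24Z_2\cup124B\cup12wB,\\
G'&=2H\cup12Z_1\cup24Z_2\cup124B\cup3(1Z_1\cup12A\cup24A)\cup34wA,\\
H'&=134G\cup234(Z_2\cup wB)\cup124wB .
\end{align*}

{\sf $K'$ is a ring, in the order shown.} A face of $K$ avoiding $w$ still occupies a proper arc. Each of $1,3,w$ occupies an interval of the run from $124B$ to $234A$. Each of $2,4$ occupies an interval of the run from $34wA$ to $12wB$. An old vertex other than $w$ meets each of these two runs in an interval. This leaves the edges $14$, $12$, $4w$, $2w$, $34$, $23$, and each of them lies in one facet or in two consecutive facets. The first and last facets containing $3$ are $13wB$ and $234A$, which meet only in $3$.

{\sf $G'$ and $H'$ are balls.} The boundary of the ball $2H$ contains $2K$. The other five pieces of $G'$ are added, in the order shown, by (M1) with apex $1$, (M1) with apex $4$, (M2) with edge $14$, (M1) with apex $3$, and (M2) with edge $4w$. The boundary of the ball $134G$ contains $34G$. The other two pieces of $H'$ are added by (M1) with apex $2$ and (M2) with edge $12$. Every facet of $K'$ is a facet of $G'$ and lies in exactly one facet of $H'$. So $K'\subseteq G'\cap\partial H'$.

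{\sf $G'\cap H'=K'$.} The facets of $G'$ outside $K'$ belong to $2H$, $12Z_1$ or $123A$. Since $G\cap H=K$, we have
\begin{align*}
2H\cap H'&\subseteq K\cup2Z_2\cup2wB,\\
12Z_1\cap H'&\subseteq1Z_1\cup2Z_2\cup12wB,\\
123A\cap H'&\subseteq13A\cup23A\cup12 .
\end{align*}
All the right-hand sides lie in $K'$.
\end{proof}

\begin{lemma}\label{base}
There are good triples of width $2$ on $3$ vertices and of width $5$ on $10$ vertices.
\end{lemma}

\begin{proof}
For width $2$, let $H$ be a triangle and $K=G=\partial H$. For width $5$, use the vertices $0,\dots,9$ and the following facets.
\begin{align*}
K:\ \ &01368,\ 01378,\ 01379,\ 03479,\ 23479,\ 24579,\ 25679,\ 25689,\ 02568,\ 01268.\\
G:\ \ &25689,\ 26789_{7},\ 02789_{0},\ 02589_{05},\ 25679_{57},\ 02568_{06},\ 01268_{1},\ 01278_{17},\\
&01279_{19},\ 24579_{4},\ 01368_{3},\ 01378_{37},\ 01379_{39},\ 12379_{23},\ 23479_{34},\ 03479_{04}.\\
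H:\ \ &013468,\ 013478_{7},\ 013479_{9},\ 013469_{69},\ 134689_{89},\ 134589_{5},\ 134579_{57},\ 234579_{2},\\
&234589_{28},\ 234689_{26},\ 023468_{02},\ 012468_{12},\ 235689_{56},\ 235679_{67},\ 023568_{05}.
\end{align*}
In the order shown, $K$ is a ring, and we may take $w=3$. The lists for $G$ and $H$ build balls by (M1) and (M2); each subscript is the new vertex or the new edge. Every facet of $K$ is a facet of $G$ and lies in exactly one facet of $H$.

The facets of $G$ outside $K$ are $26789$, $02789$, $02589$, $01278$, $01279$ and $12379$. A face of one of them lies in $K$ unless it contains one of
$$027,\ 029,\ 059,\ 089,\ 123,\ 127,\ 129,\ 278,\ 678,\ 789 .$$
None of these triangles is in $H$. Hence $G\cap H=K$.
\end{proof}

\begin{lemma}\label{twist}
For each $c\ge4$ there are $(c-1)$-balls $G_0,G_1$ on the same $2c$ vertices with the following properties. Their intersection is a ring $K$ of width $c$ which has two disjoint facets. For new vertices $u,v$, the manifold $W=uG_0\cup vG_1$ has $w_2(W)\ne0$.
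\end{lemma}

\begin{proof}
For $c=4$, let $K$ be the ring
$$1356,\ 1346,\ 1246,\ 0246,\ 0245,\ 0257,\ 2357,\ 1357 .$$
Its facets $0246$ and $1357$ are disjoint. Build $G_0$ and $G_1$ by (M1) and (M2) as follows. Start with $1346,1246_2,1356_5$. Add $1234_{23},3456_{45},2345_{25}$ for $G_0$, and $1256_{25},1245_{45},2356_{23}$ for $G_1$. Finish with $0246_0,0245_{05},0257_7,2357_{37},1357_{17}$. A face of $G_0$ outside $K$ contains one of $123,234,345,456$, so it is not in $G_1$. Thus $G_0\cap G_1=K$.

The $3$-manifold $\partial W$ is the union of the exteriors of the solid torus $K$ in two $3$-spheres. Hence $H_1(\partial K;\ZZ)\to H_1(\partial W;\ZZ)$ is onto. The $3$-cycles on $\{1,2,3\}$ and on $\{1,4,5\}$ lie on $\partial K$ and bound triangles in $\partial W$. They meet only at $1$. They cross there, since the link of $1$ in $\partial K$ is the cycle $3,7,5,6,2,4$. So they generate $H_1(\partial K;\ZZ)$, and $H_1(\partial W;\ZZ)=0$. As $W\simeq S^2$, its intersection form is $(\pm1)$, and so $w_2(W)\neq0$.

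For the inductive step we adapt the recursion of Klee and Novik \cite{kn}. Let $K_+,K_-$ be the two runs of $K$ joining the disjoint facets $F,F'$, ends included. Each vertex occupies an interval of each run, so $K_\pm$ are balls. Put
$$K'=uK_+\cup vK_-,\qquad G_0'=uG_0\cup vK_-,\qquad G_1'=vG_1\cup uK_+ .$$
Then $K'$ is a ring with the disjoint facets $uF$ and $vF'$. By (M1), $G_0'$ and $G_1'$ are balls. Also $G_0'\cap G_1'=K'$ and $G_0'\cup G_1'=W$. The new manifold $W'$ is pl homeomorphic to $(G_0'\times[0,1])\cup(G_1'\times[-1,0])$. This is a codimension zero submanifold of $W\times[-1,1]$ containing $W\times\{0\}$. Hence $w_2(W')$ restricts to $w_2(W)\ne0$.
\end{proof}

\begin{theo}\label{exist}
Let $d\ge4$. Both bundles $S^{2,d-2}(\eps)$ have combinatorial triangulations with at most $2d+4$ vertices. At least one of them has a combinatorial triangulation with at most $2d+2$ vertices if $d$ is odd, and with at most $2d+3$ vertices if $d$ is even.
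\end{theo}

\begin{proof}
The first claim follows from (\ref{known}) for $\eps=0$, and from Lemmas \ref{handle} and \ref{twist} for $\eps=1$. By Lemmas \ref{step} and \ref{base}, there is a good triple $(K,G,H)$ of width $d+1$. It has $2d+1$ vertices if $d$ is odd and $2d+2$ if $d$ is even. Apply Lemma \ref{handle} to $vG\cup H$, where $v$ is a new vertex.
\end{proof}

\section{Minimality}

The next proof uses the vanishing of high Steenrod squares on a class dual to a subpolyhedron. This kind of obstruction goes back to Thom \cite{th}. For an earlier use of Stiefel--Whitney classes and deleted products of triangulated manifolds, see Kishimoto and Matsushita \cite{km}.

\begin{theo}\label{main}
Let $X$ be an $n$-vertex triangulated $d$-manifold which is not a $\ZZ_2$-homology sphere, and let $i,j,\eps,\lambda$ be as in $(\ref{el})$. Put $N=n-d-3$. Then $N\ge j$. For $0\le k\le i$, the coefficient $c_k$ of $t^k$ in $(1+t)^N+\eps t^i\in\ZZ_2[t]$ satisfies
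$$c_k=0\ \mbox{ if }k>N-j,\qquad c_k=\lambda\ \mbox{ if }k=N-j .$$
\end{theo}

\begin{proof}
By Lemma \ref{model}, we may regard $\theta$ and $z$ of Lemma \ref{theta} as defined on $\bar\Lambda\subseteq\RP^{n-2}$. Put $e=(n-2)-(d+j+1)=N-j$. Since $z\ne0$, we have $e\ge0$. By duality, there is a class $U\in H^e(\RP^{n-2},\RP^{n-2}\setminus\bar\Lambda)$ with $\langle Ux\rangle=z(x)$ for all $x\in H^{d+j+1}(\bar\Lambda)$. Here products are formed in a regular neighbourhood of $\bar\Lambda$ and then mapped to $H^*(\RP^{n-2})$.

As $\langle U\theta t^i\rangle=1$, the image of $U\theta$ is $t^{n-2-i}$. For $0\le k\le i$, write the image of $(\Sq^kU)\theta$ as $u_kt^{n-2-i+k}$. Applying $\Sq$ to $U\theta$ gives
$$\Big(\sum_ku_kt^k\Big)\big((1+t)^{j+1}+\eps t^i\big)\equiv(1+t)^{n-2-i}\pmod{t^{i+1}} .$$
Since $n-2-i-(j+1)=N$, it follows that $u_k=c_k$.

For $k>e$ we have $\Sq^kU=0$, so $c_k=0$. The image of $U$ in $H^e(\RP^{n-2})$ is $\lambda t^e$, because $z(t^{d+j+1})=\lambda$. Hence $\Sq^eU=U^2=\lambda t^eU$. So $c_e=\lambda$ when $e\le i$.
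\end{proof}

\begin{cor}\label{bundle}
Let $X$ be an $n$-vertex triangulation of a linear $S^j$-bundle over $S^i$, where $1\le i\le j$ and $d=i+j$. Put $\eps=0$ if $w_i(X)=0$, and $\eps=1$ otherwise. Then $n\ge2d+4-i$. If $n\le 2d+3$, then $\eps\equiv\binom di\pmod 2$.
\end{cor}

\begin{proof}
Let $\alpha$ be the pull-back of the generator of $H^i(S^i)$. Then $\alpha^2=0$ and $w(X)=1+\eps\alpha$. So $\eps$ agrees with (\ref{el}), and $\lambda=0$. By Theorem \ref{main}, $c_k=0$ for $N-j\le k\le i$. Since $c_0=1$, we get $N\ge j+1$, which is the first claim.

If $n\le2d+3$ then $N\le d$. The coefficient of $t^i$ in $(1+t)^{d-N}\big((1+t)^N+\eps t^i\big)$ is $\binom di+\eps$. It is also a combination of the $c_k$ with $N-j\le k\le i$. Hence it is zero.
\end{proof}

\begin{remark}
For $i=1$ the congruence reads $\eps\equiv d$. So Corollary \ref{bundle} contains both lower bounds of \cite{bd} for the bundles over the circle. We prove no analogue of the uniqueness theorem of \cite{bd}.
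\end{remark}

\begin{cor}\label{odd}
If $i,j\ge1$ and $\binom{i+j}i$ is odd, then $\mu(S^i\times S^j)=2(i+j)+4$.
\end{cor}

\begin{proof}
Combine Corollary \ref{bundle} with the upper bound in (\ref{known}).
\end{proof}

The hypothesis says that the binary expansions of $i$ and $j$ have no $1$ in the same place. For each $i$, it holds for a set of $j$ of positive density. It holds for every $i$ when $i+j+1$ is a power of $2$. In particular, $\mu(S^2\times S^4)=16$ and $\mu(S^3\times S^4)=18$. Lutz \cite[Questions 8 and 9]{lu} asked whether these manifolds have triangulations with $14$ and $15$ vertices, respectively.

\begin{theo}\label{two}
For $d\ge4$ and $\eps\in\{0,1\}$,
$$\mu\big(S^{2,d-2}(\eps)\big)=\begin{cases}
2d+2&\mbox{if }\eps\equiv\binom d2\ ({\rm mod}\ 2)\mbox{ and $d$ is odd},\\
2d+3&\mbox{if }\eps\equiv\binom d2\ ({\rm mod}\ 2)\mbox{ and $d$ is even},\\
2d+4&\mbox{if }\eps\not\equiv\binom d2\ ({\rm mod}\ 2).
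\end{cases}$$
\end{theo}

\begin{proof}
By Corollary \ref{bundle}, at least $2d+2$ vertices are needed, and at least $2d+4$ in the third case. If $n=2d+2$ then $N=d-1=j+1$. Theorem \ref{main} then gives $c_1=0$, so $d$ is odd. This proves the lower bounds. The smaller triangulation in Theorem \ref{exist} has at most $2d+3$ vertices, so it belongs to the bundle with $\eps\equiv\binom d2$. Hence Theorem \ref{exist} gives all the upper bounds.
\end{proof}

\begin{cor}\label{all}
Let $h\ge 0$ and $d>2^h$. A triangulated $d$-manifold which is not a $\ZZ_2$-homology sphere has at least $d+3+2^h$ vertices. The bound is attained when $d=2^h+1\ge5$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $\binom Nk$ is even for $N-j<k<i$. That is, $(x+y)^N$ lies in the ideal $(x^i,y^j)$ of $\ZZ_2[x,y]$. If $N<2^h$, then this ideal contains $(x+y)^{2^h-1}$, which is the sum of all monomials of degree $2^h-1$. This is impossible, since $(i-1)+(j-1)\ge2^h-1$. Sharpness follows from Theorem \ref{two}.
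\end{proof}

\begin{remark}
Brehm and K\"uhnel \cite{bk} proved that every combinatorial $d$-manifold other than a sphere has at least $3d/2+3$ vertices. With the largest allowed $h$, the bound in Corollary \ref{all} ranges from $3d/2+3$ to $2d+2$.
\end{remark}

\begin{cor}
$\mu(\CP^2\#\pm\CP^2)=12$ and $\mu(SU(3)/SO(3))=13$.
\end{cor}

\begin{proof}
These values are parts $(e)$ and $(g)$ of \cite[Conjecture 19]{lu}, and triangulations of these sizes are given in \cite{lu}. For $\CP^2\#\pm\CP^2$, take $\alpha=w_2$. Then $\alpha\neq0=\alpha^2$, so $\eps=1$ and $\lambda=0$. The proof of Corollary \ref{bundle} applies, and $\binom42$ is even, so $n\ge12$. For $SU(3)/SO(3)$ we have $i=2$, $j=3$ and $\lambda=\langle w_3w_2\rangle=1$. Theorem \ref{main} requires $N\ge 3$, with $c_1=0$ if $N=3$ and $c_1=1$ if $N=4$. Both conditions fail, so $n\ge13$.
\end{proof}

\section{Triangulations and biskew maps}

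For $S^i\times S^j$, Theorem \ref{main} is exactly Hopf's binomial condition for a biskew map into $S^{N-1}$. We now produce such a map. The argument replaces Steenrod squares by the classical fact that the singular set of a smooth map bounds its double point set.

We use Koschorke's criterion \cite[\S3]{ko}. A vector bundle of rank $N$ over a closed smooth manifold of dimension at most $2N-3$ has a nowhere zero section if and only if the zero set of a generic section is null in the normal bordism of the manifold. We call this bordism class the {\em obstruction}.

Let $\Gamma=\ZZ_2\times\ZZ_2$ have generators $a,\kappa$. Let $L_1$ be the real line on which $a=-1$ and $\kappa=1$. Let $L_2$ be the line on which $a=1$ and $\kappa=-1$, and put $L=L_1\otimes L_2$. Integers denote trivial bundles. A biskew map $S^i\times S^j\to S^{N-1}$ exists if and only if the bundle $NL$ over $\RP^i\times\RP^j$ has a nowhere zero section.

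\begin{lemma}\label{euler}
Let $X$ be an $n$-vertex triangulation of $S^i\times S^j$, where $1\le i\le j$. Put $d=i+j$ and $N=n-d-3$. Then the obstruction of $NL$ over $\RP^i\times\RP^j$ vanishes.
\end{lemma}

\begin{proof}
By Corollary \ref{bundle}, $N\ge j+1$. We may assume $N\le d$, since otherwise a generic section has no zeros.

\smallskip
{\sf Step 1: two manifolds.} Let $a$ act antipodally on $S^i$ and $S^{n-2}$, and by interchanging the summands on $E=\RR^{j+1}\oplus\RR^{j+1}$. Thus $E\cong(j+1)(1+L_1)$, and its unit sphere is $S(E)=S^j*S^j$. Let $T$ be the product of $S^i$ with the unit ball of $E$.

Joining $(y,z)$ to $(-y,z')$ defines an equivariant map $\partial T=S^i\times(S^j*S^j)\to J$. The projection $X\to S^j$ defines an equivariant map $J\to S(E)$. Their composite is the projection of $\partial T$ to $S(E)$. By Lemma \ref{model}, we get equivariant maps $\partial T\to\Lambda\to S(E)$ whose composite is equivariantly homotopic to this projection.

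The second map extends equivariantly to $Q\colon S^{n-2}\to E$. The first extends equivariantly to $F\colon T\to S^{n-2}$, because $a$ acts freely on $T$ and $\dim T=i+2j+2\le n-2$. After small equivariant perturbations, $Q$ is smooth and transverse to $0$, and $F$ is smooth and transverse to $\Omega=Q^{-1}(0)$.

Put $M=F^{-1}(\Omega)$ and $g=F|_M$. Both $M$ and $\Omega$ are closed manifolds with free involutions. They come with equivariant stable isomorphisms
\begin{equation}\label{frames}
TM\cong(i+1)L_1-1,\qquad T\Omega\cong(n-1)L_1-1-E .
\end{equation}
Hence $g^*T\Omega-TM\cong NL_1-(j+1)$. The map $QF$ is equivariantly homotopic to the projection $T\to E$ through maps with no zero on $\partial T$. So $M$, with its structure (\ref{frames}), is equivariantly bordant to $S^i$ with its standard structure.

\smallskip
{\sf Step 2: a bordism class.} Let $\mathcal B$ be the bordism group of closed free $\Gamma$-manifolds of dimension $d-N$ whose tangent bundle is equivariantly stably identified with $(i+1)L_1+(j+1)L_2-NL-2$. This is a normal bordism group of $\RP^\infty\times\RP^\infty$.

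Let $\xi,\eta$ be equivariant vector bundles on $M$ with a stable isomorphism $\eta-\xi\cong NL_1-(j+1)$, and let $\kappa$ act trivially on $M,\xi,\eta$. Define $e(M;\xi,\eta)\in\mathcal B$ to be the class of the zero set of a generic equivariant section of $\eta\otimes L_2$ over the sphere bundle $S(\xi\otimes L_2)$.

This class is unchanged when the same bundle $\zeta$ is added to $\xi$ and $\eta$. Indeed, the tautological section of $\zeta\otimes L_2$ over $S((\xi\oplus\zeta)\otimes L_2)$ vanishes transversely, exactly on $S(\xi\otimes L_2)$. By this and the bordism in Step 1,
$$e(M;TM,g^*T\Omega)=e(M;j+1,NL_1)=e(S^i;j+1,NL_1).$$
The last class is the image in $\mathcal B$ of the obstruction. The inclusion $\RP^i\times\RP^j\to\RP^\infty\times\RP^\infty$ is $i$-connected, and $d-N<i$. So it is injective on normal bordism in this dimension, and it suffices to prove $e(M;TM,g^*T\Omega)=0$.

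\smallskip
{\sf Step 3: double points.} Let $a$ act diagonally on $M\times M$, and let $\kappa$ interchange the factors. Give $\Omega$ an invariant metric. Choose $r>0$ smaller than the injectivity radius and smaller than the distance from any point to its image under $a$. From the set of pairs $(x,x')$ with ${\rm dist}(gx,gx')<r$, remove a thin invariant open tubular neighbourhood of the diagonal. We obtain a manifold $Y$ with boundary $S(TM\otimes L_2)$. The group $\Gamma$ acts freely on $Y$, since the pairs $(x,ax)$ are excluded.

Let $m(x,x')\in\Omega$ be the midpoint of $gx$ and $gx'$. The vector $\exp_{m(x,x')}^{-1}(gx)$ changes sign under $\kappa$. It is therefore an equivariant section of $m^*T\Omega\otimes L_2$ over $Y$, and its zero set is compact. Perturb it near that set to be transverse to zero, on $Y$ and on $\partial Y$. Let $Z$ be the new zero set.

Applying (\ref{frames}) to both factors of $M\times M$ gives a $\Gamma$-equivariant stable isomorphism $TY\cong((i+1)L_1-1)\otimes(1+L_2)$. Along the diagonal, this is the sum of the given structures on $TM$ and on $TM\otimes L_2$. On $\partial Y$, the map $m$ is equivariantly homotopic to the bundle projection followed by $g$. Thus (\ref{frames}) gives the compact manifold $Z$ the structure required in $\mathcal B$, and $\partial Z$ represents $e(M;TM,g^*T\Omega)$. Hence this class is zero.
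\end{proof}

\begin{theo}\label{biskew}
For $1\le i\le j$, we have $\mu(S^i\times S^j)\ge i+j+3+N(i,j)$.
\end{theo}

\begin{proof}
Keep the notation of Lemma \ref{euler}. If $d\le2N-3$, Koschorke's criterion gives a biskew map $S^i\times S^j\to S^{N-1}$. Since $N\ge j+1$, the only other case is $i=j$ and $N=j+1$. Then the obstruction restricts to zero on $\RP^{j-1}\times\RP^j$, which has dimension $2N-3$. So there is a biskew map $S^{j-1}\times S^j\to S^j$. By (\ref{adams}), $2^{\varphi(j-1)}$ divides $j+1$, and hence $j\in\{1,3,7\}$. Multiplication of complex numbers, quaternions or octonions now gives the required map.
\end{proof}

\begin{cor}
For $1\le i\le j$ and $d=i+j$,
$$2d-6\log_2d\ \le\ \mu(S^i\times S^j)\ \le\ 2d+4 .$$
The Brehm--K\"uhnel bound $2d+4-i$ can be attained only if $2^{\varphi(i)}$ divides $j+1$. In particular, $S^k\times S^k$ has no $(3k+4)$-vertex triangulation for $k\ge1$ unless $k\in\{1,3,7\}$.
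\end{cor}

\begin{proof}
Combine Theorem \ref{biskew} with Lemma \ref{log}, (\ref{known}) and (\ref{adams}).
\end{proof}

It is natural to ask whether equality always holds in Theorem \ref{biskew}. Hopf's condition bounds $N(i,j)$ from below. Together with \cite{bd}, Theorem \ref{two} and Corollary \ref{odd}, it shows that equality holds when $i\le2$ and when $\binom{i+j}i$ is odd. Equality also holds for $S^3\times S^3$, by \cite{lu}. We have not been able to construct matching triangulations in the other cases. For $i=j$, equality would make $\mu(S^i\times S^i)$ equivalent to the immersion dimension of $\RP^i$, which is not known in general.

\begin{thebibliography}{99}\small

\bibitem{ad} J. F. Adams, Vector fields on spheres, {\em Ann. of Math.} {\bf 75} (1962), 603--632.

\bibitem{bd} B. Bagchi and B. Datta, Minimal triangulations of sphere bundles over the circle, {\em J. Combin. Theory Ser. A} {\bf 115} (2008), 737--752.

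\bibitem{bk} U. Brehm and W. K\"uhnel, Combinatorial manifolds with few vertices, {\em Topology} {\bf 26} (1987), 465--473.

\bibitem{css} J. Chestnut, J. Sapir and E. Swartz, Enumerative properties of triangulations of spherical bundles over $S^1$, arXiv:math/0611039.

\bibitem{da} D. M. Davis, A strong non-immersion theorem for real projective spaces, {\em Ann. of Math.} {\bf 120} (1984), 517--528.

\bibitem{di} D. Dugger and D. C. Isaksen, Etale homotopy and sums-of-squares formulas, arXiv:math/0609301.

\bibitem{ha} A. Haefliger, Points multiples d'une application et produit cyclique r\'eduit, {\em Amer. J. Math.} {\bf 83} (1961), 57--70.

\bibitem{km} D. Kishimoto and T. Matsushita, Van Kampen--Flores theorem and Stiefel--Whitney classes, arXiv:2304.08043.

\bibitem{kn} S. Klee and I. Novik, Centrally symmetric manifolds with few vertices, {\em Adv. Math.} {\bf 229} (2012), 487--500.

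\bibitem{ko} U. Koschorke, {\em Vector Fields and Other Vector Bundle Morphisms: A Singularity Approach}, Lecture Notes in Math. 847, Springer, 1981.

\bibitem{lu} F. H. Lutz, Triangulated manifolds with few vertices: combinatorial manifolds, arXiv:math/0506372.

\bibitem{rs} C. P. Rourke and B. J. Sanderson, {\em Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{sh} D. B. Shapiro, {\em Compositions of Quadratic Forms}, de Gruyter, 2000.

\bibitem{th} R. Thom, Espaces fibr\'es en sph\`eres et carr\'es de Steenrod, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 69} (1952), 109--182.

\end{thebibliography}
\end{document}
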